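\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{An Elementary Proof of the Liouville Theorem\\ for the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\alpha<2$. We give an elementary proof that every solution of
$$(-\Delta)^{\alpha/2}u=0,\qquad u\ge 0\qquad\mbox{in }\R^n$$
is constant. The proof compares $u(x+h)$ with $\lambda u(x)$, for $\lambda>1$, at a single maximum point. It uses no Poisson kernel, fundamental solution or Fourier transform. For continuous solutions, the only tool is Taylor's formula. If the principal value is merely assumed to vanish at each point, as in the theorem of Zhuo, Chen, Cui and Yuan, the same estimates and Baire's theorem show that continuity is automatic.
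\end{abstract}

\section{Introduction}

The classical theorem of Liouville, in its one-sided form, reads:

{\em An entire harmonic function with an upper or a lower bound is constant.}

Nelson \cite{N} explained the bounded case by observing that two large balls with fixed centers nearly coincide, and the same observation handles a one-sided bound. It relies on the mean value property. Our aim is to carry it over to the fractional Laplacian without first establishing a mean value property.

Fix $n\ge1$ and $0<\alpha<2$, and put $N=n+\alpha$. Let $L_\alpha$ be the space of measurable $u:\R^n\to\R$ with $\int |u(x)|(1+|x|)^{-N}dx<\infty$. For such $u$, set
$$
T_\varepsilon u(x)=\int_{|y|>\varepsilon}\frac{u(x)-u(x+y)}{|y|^{N}}\,dy,
\qquad
(-\Delta)^{\alpha/2}u(x)=C_{n,\alpha}\lim_{\varepsilon\to0}T_\varepsilon u(x).
$$
As in Zhuo, Chen, Cui and Yuan \cite{ZCCY}, we call $u\in L_\alpha$ {\em $\alpha$-harmonic} if this limit exists and is zero at every $x\in\R^n$. No continuity is assumed. The main result of \cite{ZCCY}, stated there for $n\ge2$, is the following.

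\begin{mthm}\label{t1}
An $\alpha$-harmonic function on $\R^n$ that has an upper or a lower bound is constant.
\end{mthm}

It reduces at once to the nonnegative case.

\begin{mthm}\label{t2}
If $u$ is $\alpha$-harmonic and $u\ge0$ in $\R^n$, then $u$ is constant.
\end{mthm}

The idea is to average against the kernel of the operator itself, capped at height one. For $\lambda>1$, all the wide averages of $w=u(\cdot+h)-\lambda u$ are nonpositive, by the triangle inequality. If $w$ were positive somewhere, the equation at a weighted maximum point of $w$ would produce a positive wide average. Hence $w\le0$, and we let $\lambda\to1$.

As an application, the continuous case alone gives the other usual form of the theorem.

\begin{mthm}\label{t3}
Let $u\in L_\alpha$ have an upper or a lower bound, and suppose that $\int u\,(-\Delta)^{\alpha/2}\varphi\,dx=0$ for all $\varphi\in C_0^\infty(\R^n)$. Then $u$ is almost everywhere equal to a constant.
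\end{mthm}

These statements are known. What this note contributes is the proof.

\begin{mrem}\rm
The earlier proofs rest on the following tools, none of which is needed here.

i) {\em The Poisson kernel of a ball}, due to Riesz \cite{R}. It is used by Bogdan, Kulczycki and Nowak \cite{BKN}, by Fall \cite{F}, and in the first proof of Chen, D'Ambrosio and Li \cite{CDL}. Abatangelo \cite[Theorem 2.2]{A} runs Nelson's argument with it for bounded solutions. These proofs are quick once the Poisson representation is available, but that takes real work; see \cite[Section 4]{CDL}. The proof in \cite{ZCCY} combines the exterior Poisson kernel with Riesz potentials and Parseval's formula.

ii) {\em Harmonic analysis.} The second proof in \cite{CDL} uses the symbol $|\xi|^\alpha$, tempered distributions, and the structure of distributions supported at a point, to show that distributional solutions in $L_\alpha$ are affine. Granted these tools it is very short, but it does not give Theorem \ref{t1}, because its conclusion fails for pointwise solutions. Indeed, for $1<\alpha<2$, let $u=x_1|x|^{\alpha-n-2}$ with $u(0)=0$. This function is in $L_\alpha$. It satisfies the equation off the origin, being a derivative of the fundamental solution up to a factor, and at the origin, being odd. The theorem of Grzywny and Kwa\'snicki \cite{GK} on positive solutions for general L\'evy operators also concerns distributional solutions, and relies on Deny's theorem on convolution equations.

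iii) {\em The Harnack inequality for continuous solutions.} This follows from an estimate for subsolutions \cite[Theorem 5.1]{CS}, proved there by means of the $L^\varepsilon$ estimate, and an estimate for supersolutions \cite[Theorem 2.2]{RS}.

For continuous solutions our proof is complete at the end of Step 1 below. Step 2 is needed only because the definition in \cite{ZCCY} allows discontinuous functions. We have not found this point treated elsewhere.
\end{mrem}

\begin{mrem}\rm
Besides Nelson's observation, we borrow the following devices.

i) Touching from above by a barrier that blows up on a sphere is the Krylov--Safonov device, used for nonlocal equations by Caffarelli and Silvestre \cite[Theorem 5.1]{CS}. Lemma \ref{l2} is a variant of their estimate. Its point is that the right side is an average of $w$, and not of $|w|$. Splitting off an integrable part of the kernel is standard in the theory of jump processes.

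ii) In Step 2, the touching from below is a variant of the proof of \cite[Theorem 2.2]{RS}. Applying Baire's theorem to the closure of the discontinuity set is a method from the uniqueness theory of trigonometric series; see \cite{B,AW}.
\end{mrem}

Section 2 contains the proofs of Theorems \ref{t2} and \ref{t1}. Theorem \ref{t3} is deduced in Section 3.

\section{The proof of the Liouville Theorem}

Throughout, $C$ denotes positive constants depending only on $n$ and $\alpha$. Let
$$
J(y)=\min\{1,|y|^{-N}\},\qquad A_rw(x)=c\int_{\R^n}w(x+ry)J(y)\,dy,
$$
where $c$ is chosen so that $A_r1=1$. For $0\le f\in L_\alpha$ and $0<r\le R$,
\begin{equation}\label{shift}
A_rf(x)\le\Big(\frac Rr\Big)^n\Big(1+\frac{|x-a|}{R}\Big)^NA_Rf(a).
\end{equation}
Indeed, $A_rf(x)=c\,r^{-n}\int f(y)J(\frac{y-x}{r})\,dy$, and by monotonicity and the triangle inequality,
$J(\frac{y-x}{r})\le J(\frac{y-x}{R})\le(1+\frac{|x-a|}{R})^NJ(\frac{y-a}{R})$.

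\begin{lem}\label{l1}
Let $w$ be $\alpha$-harmonic and $b\in C^2(\overline{B}_r(x))$. If the maximum of $w-b$ over $\overline{B}_r(x)$ is attained at $x$, then
$$w(x)\le A_rw(x)+Cr^2\max_{\overline{B}_r(x)}|D^2b|.$$
\end{lem}

{\bf Proof.} Write $|y|^{-N}=J(y)+(|y|^{-N}-1)^+$. The equation at $x$, rescaled by $r$, becomes
$$
w(x)-A_rw(x)=c\lim_{\varepsilon\to0}\int_{\varepsilon<|y|<1}\big[w(x+ry)-w(x)\big]\,(|y|^{-N}-1)\,dy.
$$
The bracket is at most
$$b(x+ry)-b(x)\le r\nabla b(x)\cdot y+\tfrac12r^2|y|^2\max|D^2b|.$$
The linear term integrates to zero, and $|y|^{2-N}$ is integrable on $B_1(0)$. \hfill$\Box$

\begin{lem}\label{l2}
Let $w$ be $\alpha$-harmonic, continuous on $\overline{B}_\rho(a)$, and positive at $a$. Then there are $x\in B_\rho(a)$ and $0<r<\rho$ such that
$$w(a)\le C\Big(\frac r\rho\Big)^{n+2}A_rw(x).$$
\end{lem}

{\bf Proof.} By translation and dilation, take $a=0$ and $\rho=1$. Let $t\ge w(0)>0$ be the maximum of $(1-|z|^2)^{n+2}w(z)$ over the closed unit ball. It is attained at an interior point $x$; put $d=1-|x|^2$. Then
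$$w(z)\le b(z):=t\,(1-|z|^2)^{-n-2}\quad\mbox{for }|z|<1,$$
with equality at $x$. On $\overline{B}_{d/4}(x)$ we have $1-|z|^2\ge d/4$, so that $|D^2b|\le Ctd^{-n-4}=Cd^{-2}w(x)$. For $r=\theta d$ with $0<\theta\le1/4$, Lemma \ref{l1} gives
$$w(x)\le A_rw(x)+C\theta^2w(x).$$
Fix $\theta=\theta(n,\alpha)$ with $C\theta^2\le1/2$. Then
$w(0)\le d^{n+2}w(x)\le2(r/\theta)^{n+2}A_rw(x)$. \hfill$\Box$

\bigskip

{\bf The Proof of Theorem \ref{t2}.} There are two steps.

\medskip

{\bf Step 1.} {\em If $u$ is continuous, then it is constant.}

Fix $h\in\R^n$ and $R>0$, and consider the continuous $\alpha$-harmonic function
$$w(x)=u(x+h)-\Big(1+\frac{|h|}{R}\Big)^Nu(x).$$
By (\ref{shift}), $A_ru(x+h)\le(1+|h|/r)^NA_ru(x)$. Hence $A_rw\le0$ everywhere when $r\ge R$.

Suppose that $w(0)>0$. For each $\rho>0$, take $x\in B_\rho(0)$ and $r$ from Lemma \ref{l2}. Since $A_rw(x)>0$, we must have $r<R$. So (\ref{shift}) applies to $|w|$ and yields
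$$
w(0)\le C\Big(\frac r\rho\Big)^{n+2}A_r|w|(x)
\le C\Big(\frac R\rho\Big)^{n+2}\Big(1+\frac\rho R\Big)^{n+\alpha}A_R|w|(0).
$$
As $\alpha<2$, the right side tends to zero when $\rho\to\infty$, a contradiction.

Thus $u(h)\le(1+|h|/R)^Nu(0)$, and letting $R\to\infty$ gives $u(h)\le u(0)$. Any point may serve as the origin, so $u$ is constant.

\medskip

{\bf Step 2.} {\em The function $u$ is continuous.}

Let $F$ be the closure of the set of discontinuity points of $u$, and suppose that $F\ne\emptyset$. Since $J(y)=N\int_0^1s^{N-1}\mathbf 1_{\{|y|>s\}}|y|^{-N}ds$, Fubini's theorem gives, for each fixed $x$,
$$
u(x)-A_ru(x)=cNr^\alpha\int_0^1s^{N-1}T_{rs}u(x)\,ds=o(r^\alpha)\quad\mbox{as }r\to0.
$$
Each $A_ru$ is continuous by (\ref{shift}). Therefore the sets
$$E_k=\{x:\ |A_ru(x)-A_su(x)|\le r^\alpha\ \mbox{ whenever }0<s<r<1/k\}$$
are closed and cover $\R^n$. By Baire's theorem, there are an open ball $B$ and an index $k$ with $\emptyset\ne F\cap B\subset E_k$. Letting $s\to0$, we see that
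\begin{equation}\label{unif}
A_ru\to u\ \mbox{ uniformly on }F\cap B,\quad\mbox{so that $u|_{F\cap B}$ is continuous.}
\end{equation}
By the definition of $F$, the ball $B$ contains a discontinuity point $z$ of $u$. We shall show that $u$ is continuous at $z$ after all.

Let $m=\lim_{\sigma\to0}\inf_{B_\sigma(z)}u\in[0,u(z)]$ and $v=u-m$. The negative part $v^-$ is bounded by $m$ and tends to zero at $z$. By dominated convergence,
\begin{equation}\label{neg}
A_r|v|(x)-A_rv(x)=2A_rv^-(x)\to0\quad\mbox{as }(x,r)\to(z,0).
\end{equation}
It is enough to prove that, as $y\to z$,
\begin{equation}\label{two}
v(y)\le Cv(z)+o(1)\qquad\mbox{and}\qquad v(z)\le Cv(y)+o(1).
\end{equation}
Indeed, $v(y)\to0$ along some sequence $y\to z$, so the second inequality gives $v(z)=0$. The first then gives $v(y)\to0=v(z)$, which is the desired contradiction.

For $y\in F$, (\ref{two}) follows from (\ref{unif}). For $y\notin F$, let $y^*$ be a nearest point of $F$, and let $\rho=|y-y^*|/3$. Then $v$ is continuous on $\overline{B}_{2\rho}(y)$. As $y\to z$ we have $\rho\to0$ and $y^*\to z$, so by (\ref{unif}) and (\ref{neg}),
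\begin{equation}\label{star}
A_\rho|v|(y^*)\to v(z).
\end{equation}

If $v(y)>0$, apply Lemma \ref{l2} in $B_\rho(y)$, and then (\ref{shift}) with $|x-y^*|\le4\rho$. This gives $v(y)\le CA_\rho|v|(y^*)$, which is also true when $v(y)\le0$. By (\ref{star}), the first inequality in (\ref{two}) follows.

For the second, put
$$\delta=v(y)-\min_{\overline{B}_{2\rho}(y)}v,\qquad b(x)=\delta\,\frac{|x-y|^2}{\rho^2},$$
so that $0\le\delta\le v(y)+o(1)$. The function $v+b$ equals $v(y)$ at $y$, and is at least $v(y)$ on $\overline{B}_{2\rho}(y)\setminus B_\rho(y)$. Its minimum over $\overline{B}_{2\rho}(y)$ is therefore attained at some $x\in\overline{B}_\rho(y)$, and $v(x)\le v(y)$. Lemma \ref{l1}, applied to $-v$ on $\overline{B}_\rho(x)$, gives
$$A_\rho v(x)\le v(x)+C\delta\le Cv(y)+o(1).$$
By (\ref{shift}) and (\ref{neg}),
$$A_\rho|v|(y^*)\le5^NA_\rho|v|(x)\le Cv(y)+o(1).$$
Together with (\ref{star}), this proves (\ref{two}), and hence Theorem \ref{t2}. \hfill$\Box$

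\bigskip

{\bf The Proof of Theorem \ref{t1}.} If $u\ge M$, apply Theorem \ref{t2} to $u-M$. If $u\le M$, apply it to $M-u$. \hfill$\Box$

\section{An application}

{\bf The Proof of Theorem \ref{t3}.} Let $0\le\varphi\in C_0^\infty(\R^n)$. Then $u*\varphi$ is smooth, belongs to $L_\alpha$, and is bounded on one side. By Fubini's theorem, $T_\varepsilon(u*\varphi)=u*T_\varepsilon\varphi$. Taylor's formula near the support of $\varphi$, and the size of the kernel away from it, show that $(1+|x|)^N|T_\varepsilon\varphi(x)|$ is bounded uniformly in $x$ and $\varepsilon$. By dominated convergence,
$$
(-\Delta)^{\alpha/2}(u*\varphi)(x)=\int_{\R^n}u(y)\,\big((-\Delta)^{\alpha/2}\varphi\big)(x-y)\,dy=0,
$$
where the last equality is the hypothesis for the test function $\varphi(x-\cdot)$.

After adding a constant and changing the sign if necessary, Step 1 shows that $u*\varphi$ is constant. As $\varphi$ runs through an approximate identity, $u*\varphi\to u$ in $L^1_{loc}$. Hence $u$ is almost everywhere equal to a constant. \hfill$\Box$

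\end{document}
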